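\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gep}{\varepsilon}
\newcommand{\tm}{t^n_{\mathrm{mix}}}
\newcommand{\Tm}{T^n_{\mathrm{mix}}}
\newcommand{\gap}{\mathrm{gap}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\fold}{fold}

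\title{Product chains and cubic Cayley graphs without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacoin proved that the $n$-fold product of a reversible Markov chain mixes within a window of the form $[t,2t]$, and that it need not have cutoff. We remove the reversibility assumption, and we determine all the limit profiles of such products, both for arbitrary factors and for reversible transitive factors. Every profile of the second kind is obtained with simple random walks on Cayley graphs of degree three. The same construction gives Cayley graphs of degree three which satisfy Peres' product condition and do not even have pre-cutoff.
\end{abstract}

\maketitle

\section{Introduction}

For each $n\ge1$, let $X^n$ be an irreducible continuous-time Markov chain on a finite set with at least two points, with semigroup $P^n_t$ and invariant probability $\pi_n$. Reversibility is assumed only when we say so. The worst-case total-variation and separation distances to equilibrium are
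\begin{equation}
d_n(t):=\max_x\|P^n_t(x,\cdot)-\pi_n\|_{TV},\qquad
d^s_n(t):=1-\min_{x,y}\frac{P^n_t(x,y)}{\pi_n(y)}.
\end{equation}
Both are non-increasing, and $d_n\le d_n^s$. The index $n$ is dropped when there is no ambiguity. Set $\tm(a):=\inf\{t: d_n(t)<a\}$. The sequence has \textsl{cutoff} if $\tm(\gep)/\tm(1-\gep)\to1$ for every $\gep\in(0,1/2)$, and \textsl{pre-cutoff} if
\[
\sup_{\gep\in(0,1/2)}\ \limsup_{n\to\infty}\ \tm(\gep)/\tm(1-\gep)<\infty .
\]
A chain is \textsl{transitive} if the permutations which preserve its jump rates act transitively on the states. The simple random walk on a Cayley graph multiplies its position on the right by each generator at rate one.

\medskip

For a reversible chain with spectral gap $\gap_n$, testing against an eigenfunction gives the classical bound
\begin{equation}\label{gapbound}
2d_n(t)\ge e^{-t\,\gap_n}.
\end{equation}
It follows that pre-cutoff requires the \textsl{product condition}
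\begin{equation}\label{prodcond}
\lim_{n\to\infty}\gap_n\,\tm(1/4)=\infty. \tag{P}
\end{equation}
Peres suggested that \eqref{prodcond} should imply cutoff for natural chains. Examples of Aldous and of Pak \cite[Chapter 18]{LP} show that some restriction is needed. Bounded degree alone is not enough: Lubetzky and Sly \cite{LS} built cubic expanders without cutoff, and Hermon and Peres \cite{HP} built graphs of bounded degree which satisfy \eqref{prodcond} and have no pre-cutoff. These graphs are not transitive. Pak's example is a walk on a group $G_n$, but its jumps have full support. Blachar, Hermon and Salez \cite{BHS} recently brought the degree down to $a_n\log|G_n|$, with $a_n\to\infty$ arbitrarily slowly, and proved that on abelian groups \eqref{prodcond} does imply cutoff when the degree is $O(\log|G_n|)$. See \cite{HHS} for nilpotent groups, and \cite[Section 2.2]{S} for the problem of characterizing cutoff on transitive graphs. We know of no earlier counterexample which is both transitive and of bounded degree.

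\medskip

Another natural class consists of the product chains
\begin{equation}
Y^n(t):=(X^n_1(t),\dots,X^n_n(t)),
\end{equation}
whose coordinates are independent copies of $X^n$. We write $D_n$, $D_n^s$ and $\Tm$ for the distances and the mixing time of $Y^n$. For reversible $X^n$, Lacoin \cite{L} proved that
\begin{equation}\label{lacoin}
\limsup_{n\to\infty}\ \Tm(\gep)/\Tm(1-\gep)\le2 .
\end{equation}
He also showed that the constant $2$ is attained, by a variant of Aldous' chain whose invariant measure is almost a Dirac mass. Chen and Kumagai \cite{CK,CK2} then gave criteria for cutoff of products, and refined the analysis of that example.

\medskip

In this note we prove a non-asymptotic form of \eqref{lacoin} for all chains, reversible or not (Theorem \ref{th:pre}). We then describe exactly which functions are scaling limits of $D_n$ (Theorem \ref{th:prof}). In general the factor $2$ is the only constraint. For reversible transitive factors there is exactly one more, and it replaces the right-hand side of \eqref{lacoin} by the optimal constant
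\[
2-\frac{\log(1-\gep)}{\log\gep}.
\]
The main work is to show that all the transitive profiles occur for simple random walks on \emph{cubic Cayley graphs}. The construction also gives cubic Cayley graphs which satisfy \eqref{prodcond} and have no pre-cutoff (Corollary \ref{cor:peres}). Our graphs are not expanders, so we do not settle Peres' conjecture that transitive expanders have cutoff (see \cite{LS}).

\section{Pre-cutoff without reversibility}

\begin{theorem}\label{th:pre}
For every irreducible chain $X^n$ and every $t\ge0$,
\begin{equation}\label{double}
D_n(2t)\le\frac7{\sqrt n}\log\frac1{1-D_n(t)}.
\end{equation}
In particular $\Tm(\gep)\le2\Tm(1-\gep)$ as soon as $n>49\gep^{-2}\log^2(1/\gep)$.
If $D$ is the total-variation distance for a product of independent irreducible chains which are not necessarily identical, and $d_{(i)}$ is that of the $i$-th factor, then for all $s,t\ge0$,
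\begin{equation}\label{nonid}
D(t+s)^2\le48\,\max_i d_{(i)}(s)\,\log\frac1{1-D(t)}.
\end{equation}
\end{theorem}

\begin{remark}
We use the Hellinger distance $d^H$, as in \cite{L}, where this idea is credited to Peres. The estimate $d^H(2t)\le7d^H(t)^{5/4}$, proved there for reversible chains, is replaced by Lemma \ref{lem:hell}, which gives the exponent $2$ for all chains. That lemma is a close relative of the bound of Ordentlich and Polyanskiy \cite{OP} on the contraction coefficient of a channel by its Hellinger diameter. We give a direct proof. For the separation distance, the argument of \cite{L} already works without reversibility.
\end{remark}

\subsection{Proof of Theorem \ref{th:pre}}

For two probabilities $\mu,\nu$ on a finite set, let
\[
h(\mu,\nu):=\frac12\sum_x\Big(\sqrt{\mu(x)}-\sqrt{\nu(x)}\Big)^2=1-\sum_x\sqrt{\mu(x)\nu(x)}.
\]
The quantity $1-h$ is multiplicative over products, and (see e.g.\ \cite[Section 2]{CK})
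\begin{equation}\label{compare}
h(\mu,\nu)\le\|\mu-\nu\|_{TV}\le\sqrt{2h(\mu,\nu)}.
\end{equation}
For a chain we set $h(t):=\max_xh(P_t(x,\cdot),\pi)$.

\begin{lemma}\label{lem:hell}
Every irreducible chain satisfies $h(t+s)\le24\,h(t)h(s)$ for all $s,t\ge0$.
\end{lemma}

\begin{proof}
Let $\Delta(\mu):=\sum_x(\mu(x)-\pi(x))^2/(\mu(x)+\pi(x))$. A termwise comparison gives $2h(\mu,\pi)\le\Delta(\mu)\le4h(\mu,\pi)$. With $P=P_s$, the invariance of $\pi$ gives
\begin{align*}
\sum_x(\mu(x)-\pi(x))(P(x,y)-\pi(y))&=\mu P(y)-\pi(y),\\
\sum_x(\mu(x)+\pi(x))(P(x,y)+\pi(y))&=\mu P(y)+3\pi(y).
\end{align*}
By the Cauchy--Schwarz inequality,
\[
\frac{(\mu P(y)-\pi(y))^2}{\mu P(y)+3\pi(y)}\le
\sum_x\frac{(\mu(x)-\pi(x))^2}{\mu(x)+\pi(x)}\,\frac{(P(x,y)-\pi(y))^2}{P(x,y)+\pi(y)}.
\]
Summing over $y$ we get $\Delta(\mu P)\le3\Delta(\mu)\max_x\Delta(P(x,\cdot))$. We conclude by taking for $\mu$ a row of $P_t$.
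\end{proof}

Let $h_{(i)}$ be the function $h$ of the $i$-th factor. The function $h$ of the product is $1-\prod_i(1-h_{(i)})$, so \eqref{compare} implies
\begin{equation}\label{sumh}
\frac12D(t)^2\le\sum_ih_{(i)}(t)\le\log\frac1{1-D(t)}.
\end{equation}
Together with Lemma \ref{lem:hell}, this gives
\[
D(t+s)^2\le48\,\max_ih_{(i)}(s)\,\log\frac1{1-D(t)}.
\]
As $h_{(i)}\le d_{(i)}$, we obtain \eqref{nonid}. For $n$ identical factors and $s=t$, we bound the maximum by $-n^{-1}\log(1-D(t))$ using \eqref{sumh}, and obtain \eqref{double}. The claim on mixing times is \eqref{double} at $t=\Tm(1-\gep)$. \qed

\section{Limit profiles of product chains}

We call \textsl{profile} a right-continuous non-increasing function $F:(0,\infty)\to[0,1]$ such that $F=1$ on $(0,1)$ and $F<1$ on $(1,\infty)$. We associate with it
\[
\psi(t):=-\log(1-F(t)),\qquad t>1.
\]
We say that $Y^n$ \textsl{has profile} $F$ if, for some $\theta_n>0$, we have $D_n(t\theta_n)\to F(t)$ at every continuity point of $F$.

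This normalization is no restriction. By Helly's theorem, every subsequence of the functions $t\mapsto D_n(t\,\Tm(1/2))$ has a further subsequence which converges in this sense. The limit is at most $1/2$ on $(1,\infty)$, and equals $1$ on $(0,1/2)$ by \eqref{double}. A linear change of time thus turns it into a profile. Cutoff holds exactly when $\ind_{(0,1)}$ is the only profile obtained in this way.

\begin{theorem}\label{th:prof}
Let $F$ be a profile.
\begin{itemize}
\item[(i)] There are chains $X^n$ such that $Y^n$ has profile $F$ if and only if $F(2)=0$. In that case they can be taken reversible.
\item[(ii)] There are reversible transitive chains $X^n$ such that $Y^n$ has profile $F$ if and only if $F(2)=0$ and
\begin{equation}\label{constraint}
t\mapsto\frac{\psi(t)}{2-t}\quad\text{is non-increasing on }(1,2).
\end{equation}
In that case they can be taken to be simple random walks on Cayley graphs of degree $3$, in such a way that $D^s_n(t\theta_n)$ has the same limit as $D_n(t\theta_n)$.
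\end{itemize}
The conditions are also necessary for convergence along a subsequence.
\end{theorem}

For instance, the profile found in \cite{L}, which equals $1-e^{-1}$ on $[1,2)$, is impossible for reversible transitive chains. The profile equal to $1-e^{t-2}$ on $[1,2]$ is possible.

\begin{corollary}\label{cor:ratio}
Let $\gep\in(0,1/2)$. If the chains $X^n$ are reversible and transitive, then
\[
\limsup_{n\to\infty}\frac{\Tm(\gep)}{\Tm(1-\gep)}\le2-\frac{\log(1-\gep)}{\log\gep}.
\]
Equality holds for simple random walks on a suitable sequence of cubic Cayley graphs.
\end{corollary}

The next result shows that such examples cannot be abelian. In particular they cannot be cycles, so the degree $3$ is the smallest possible. Unlike the criterion of \cite{BHS}, it applies only to products, but it needs no lower bound on the rates.

\begin{proposition}\label{prop:abel}
If each $X^n$ is a random walk on a finite group whose jump rates are invariant under inversion and conjugation, then $Y^n$ has cutoff.
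\end{proposition}

The existence statement in Theorem \ref{th:prof}(ii) is proved in Section \ref{sec:cayley}. Everything else is proved in the present section.

\subsection{Proof of Theorem \ref{th:prof} for general chains}

If $Y^n$ has profile $F$, then \eqref{double} gives $D_n(2t\theta_n)\to0$ for every $t>1$. Hence $F(2)=0$.

For the converse we use a chain with a strong drift and branches of adjustable lengths. This device goes back to Aldous' example. It is used in \cite{L}, and by Teyssier \cite{T} to prescribe cutoff profiles.

Fix $n$, and let $\xi\in[1,2]$ have distribution function $(1-F)^{1/n}$. Given an integer $\ell$, set $\xi_\ell:=\min(\lfloor(\xi-1)\ell\rfloor,\ell-1)$. On $\{0,\dots,2\ell\}$ define the upward rates
\[
q(x,x+1):=1\quad(x\ne\ell,2\ell),\qquad q(\ell,2\ell-j):=\bbP(\xi_\ell=j)\quad(0\le j<\ell),
\]
the others being zero. For $x<y$ set $q(y,x):=\beta^{y-x}q(x,y)$, where $\beta>0$. This chain is irreducible, and reversible with $\pi(x)$ proportional to $\beta^{-x}$.

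As $\beta\to0$, the measure $\pi$ tends to the Dirac mass at $2\ell$, and the semigroup tends to that of the chain with upward jumps only. For the latter, the hitting time of $2\ell$ is stochastically largest from $0$. It is then a sum $\tau_\ell$ of $\ell+1+\xi_\ell$ independent standard exponentials. Since $\tau_\ell/\ell\to\xi$ in law, at every continuity point of $F$ we have
\[
\lim_{\ell\to\infty}\lim_{\beta\to0}D_n(t\ell)=\lim_{\ell\to\infty}\big(1-\bbP(\tau_\ell\le t\ell)^n\big)=F(t).
\]
Choose $\ell$ and $\beta$ so that the error is at most $1/n$ at the first $n$ terms of a fixed dense sequence of continuity points, and let $\theta_n:=\ell$. By monotonicity $Y^n$ has profile $F$. \qed

\subsection{Proof of the constraint for transitive chains}\label{sec:trans}

Assume that the $X^n$ are reversible and transitive, and that $Y^n$ has profile $F$, possibly along a subsequence. We rescale the rates so that $\theta_n=1$. By \eqref{sumh}, $h(t)=O(1/n)$ for each $t>1$. Applying \eqref{gapbound} and \eqref{compare} at time $2$, we get for each fixed $s>0$
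\begin{equation}\label{biggap}
e^{-2s\,\gap}=O(n^{-s/2}).
\end{equation}
Let $(X_t)$ be the stationary version of $X^n$, and $\rho_t(x,y):=P_t(x,y)/\pi(y)$. We say that $t$ is \textsl{admissible} if $t>1$ and $F$ is continuous at $t$. We first show that only large values of the density contribute to the profile.

\begin{lemma}\label{lem:sing}
If $t$ is admissible, $\lambda=\lambda_n\to\infty$ and $\lambda\le\log n$, then
\[
n\,\bbP(\rho_t(X_0,X_t)>\lambda)\to\psi(t).
\]
\end{lemma}

\begin{proof}
Fix a state $x$, and let $\rho:=\rho_t(x,\cdot)$, $A:=\{\rho>\lambda\}$ and $p:=P_t(x,A)$. By transitivity, $p$ is the probability in the statement, and $D_n$ can be computed from the initial state $(x,\dots,x)$.

When $\lambda\ge4$ we have $(\sqrt\rho-1)^2\ge\rho/4$ on $A$. Hence $p\le8h(t)=O(1/n)$ and $\pi(A)\le p/\lambda=o(1/n)$. The event that no coordinate is in $A$ gives
\begin{equation}\label{low}
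D_n(t)\ge(1-\pi(A))^n-(1-p)^n=1-e^{-np}+o(1).
\end{equation}
Let $\nu$ be $P_t(x,\cdot)$ conditioned on $A^c$. Since $(\rho-1)^2\le4\lambda(\sqrt\rho-1)^2$ on $A^c$,
\[
\mathrm{Var}_\pi\Big(\frac\nu\pi\Big)\le\frac{\|\rho\ind_{A^c}-1\|^2_{L^2(\pi)}}{(1-p)^2}
\le\frac{\pi(A)+8\lambda h(t)}{(1-p)^2}=O\Big(\frac{\log n}n\Big).
\]
By \eqref{biggap}, for fixed $s>0$ the density of $\nu P_s$ has variance $o(1/n)$. Thus $\|(\nu P_s)^{\otimes n}-\pi^{\otimes n}\|_{TV}\to0$. As $P_{t+s}(x,\cdot)\ge(1-p)\nu P_s$, we obtain
\begin{equation}\label{up}
D_n(t+s)\le1-(1-p)^n+o(1)=1-e^{-np}+o(1).
\end{equation}
We let $n\to\infty$ in \eqref{low} and \eqref{up}, and then $s\to0$ with $t+s$ admissible.
\end{proof}

For an interval $I=[u,v]$ of admissible length, define the event
\[
U_I:=\{\rho_{v-u}(X_u,X_v)>\log n\},
\]
so that $n\bbP(U_I)\to\psi(|I|)$. By transitivity and the Markov property, $U_I$ is independent of the trajectory up to time $u$. In particular, disjoint intervals give independent events.

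\begin{lemma}\label{lem:hered}
If $I'\subset I$ have admissible lengths, then $\bbP(U_I\setminus U_{I'})=o(1/n)$.
\end{lemma}

\begin{proof}
Write $I'=[u',v']$ and $W:=\{\rho_{v'-u'}(X_{u'},X_{v'})>\sqrt{\log n}\}$. Then $U_{I'}\subset W$, and $\bbP(W\setminus U_{I'})=o(1/n)$ by Lemma \ref{lem:sing}. Expand $\bbP(U_I\setminus W)$ as a sum over the values $x,x',y',y$ of the chain at the times $u,u',v',v$. In each term $P_{v'-u'}(x',y')\le\sqrt{\log n}\,\pi(y')$. Summing over all $x'$ and $y'$ gives
\[
\bbP(U_I\setminus W)\le\sqrt{\log n}\sum_{x,y}\pi(x)\pi(y)\ind_{\{\rho_{v-u}(x,y)>\log n\}}
\le\frac{\bbP(U_I)}{\sqrt{\log n}}=o(1/n).\qedhere
\]
\end{proof}

We now slide an interval along the time axis. Let $t<t+\delta<2$ be admissible. Set $I_k:=[k\delta,k\delta+t]$ and $k_0:=\lfloor(2-t)/\delta\rfloor+1$. As $k_0\delta+t>2$, the intervals $I_0$ and $I_{k_0}$ contain disjoint subintervals of admissible length. Lemma \ref{lem:hered} and independence give $\bbP(U_{I_0}\cap U_{I_{k_0}})=o(1/n)$. Applied to $I=I_k\cup I_{k+1}$, the same lemma gives
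\[
\bbP(U_{I_k}\setminus U_{I_{k+1}})\le\bbP(U_{I_k})-\bbP(U_{I_k\cup I_{k+1}})+o(1/n).
\]
Since $U_{I_0}\setminus U_{I_{k_0}}$ is covered by the events $U_{I_k}\setminus U_{I_{k+1}}$ with $k<k_0$, we find that $\psi(t)\le k_0(\psi(t)-\psi(t+\delta))$. Hence
\[
\psi(t+\delta)\le\Big(1-\frac1{k_0}\Big)\psi(t)\le\Big(1+\frac\delta{2-t}\Big)^{-1}\psi(t).
\]
Given admissible $t<t'<2$, we multiply these bounds along a partition of $[t,t']$ by admissible points, and let the mesh tend to zero. This gives
\[
\psi(t')\le\psi(t)\exp\Big(-\int_t^{t'}\frac{\mathrm du}{2-u}\Big)=\psi(t)\,\frac{2-t'}{2-t},
\]
and \eqref{constraint} follows by right-continuity. \qed

\subsection{Proof of Corollary \ref{cor:ratio}}

Let $c:=\log(1-\gep)/\log\gep\in(0,1)$. After extracting a subsequence, we may assume that $Y^n$ has a profile $F$, that $\Tm(1-\gep)/\theta_n\to t_1$ and that $\Tm(\gep)/\theta_n\to t_2$, with $1\le t_1\le t_2\le2$. Suppose that $t_1<t_2$. Then $\gep\le F\le1-\gep$ on $(t_1,t_2)$, so \eqref{constraint} yields $2-t_2\ge c(2-t_1)$. Therefore
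\[
t_2/t_1\le c+2(1-c)/t_1\le2-c.
\]
The profile with $\psi(t)=(2-t)_+\log(1/\gep)$ has $t_1=1$ and $t_2=2-c$, and Theorem \ref{th:prof}(ii) realizes it on cubic Cayley graphs. \qed

\subsection{Proof of Proposition \ref{prop:abel}}

Consider a subsequence with a profile $F$, and keep the notation of Section \ref{sec:trans}. The events $U_I$ depend only on the increments, so we may start the walk at the identity. Take an integer $k\ge1$ and a time $t$ such that $t$ and $t':=(k+1)t/k$ are admissible. Such a $t'$ can be arbitrarily close to $1$, so it is enough to show that $\psi(t')=0$.

Write $X_{t'}=\zeta_0\cdots\zeta_k$, where the $\zeta_i$ are the increments over intervals of length $t/k$. Let $V_i$ be the same product with $\zeta_i$ omitted. Then $V_i^{-1}X_{t'}$ is the conjugate of $\zeta_i$ by $\zeta_{i+1}\cdots\zeta_k$. By conjugation invariance, $(V_i,X_{t'})$ has the law of $(X_t,X_{t'})$. The events $W_i:=\{\rho_t(1,V_i)>\log n\}$ thus satisfy $\bbP(W_i)=O(1/n)$ and, by Lemma \ref{lem:hered}, $\bbP(U_{[0,t']}\setminus W_i)=o(1/n)$.

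The Loomis--Whitney inequality for product measures \cite{F} states that $\bbP(\bigcap_iW_i)\le\prod_i\bbP(W_i)^{1/k}$ whenever $\zeta_0,\dots,\zeta_k$ are independent and each $W_i$ is determined by $(\zeta_j)_{j\ne i}$. Hence $\bbP(U_{[0,t']})\le O(n^{-1-1/k})+o(1/n)$, and $\psi(t')=0$. \qed

\section{Cubic Cayley graphs without cutoff}\label{sec:cayley}

\subsection{Construction}

Our group is a lamplighter group over a long cycle. It depends on four parameters:
\begin{itemize}
\item an integer $N\ge1$;
\item a finite set $\cS$ of nearest-neighbor paths $s=(s_0,\dots,s_\ell)$ in $\bbZ$, each with $\ell\le N$;
\item an alternating group $\Gamma$ of degree at least $5$;
\item an integer $m$, which is large compared with everything else.
\end{itemize}

\medskip

\noindent\textit{The lamp group.}
Let $Q:=2N+3$ and let $\Lambda$ be the alternating group of degree $Q$. Let $K=K_0\times K_1\times K_2\times K_3$ be the product of four copies of $\Lambda$, and fix a $Q$-cycle $e_i\in K_i$. The index $i$ is always read modulo $4$, and $\equiv$ denotes congruence modulo $4$. For $s\in\cS$ set $\kappa^s_r:=e_{s_0}e_{s_1}\cdots e_{s_r}$.

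The elements of $C:=\cS\times K$ are called \textsl{cells}, and $K$ acts on them by $(s,x)v:=(s,xv)$. Define
\[
A_i:=\{(s,x)\in C:\ x\in\kappa^s_rK_i\text{ for some $r$ with }s_r\equiv i\}.
\]
Let $H:=\Gamma^C\rtimes K$, with product $(\gamma,v)(\gamma',v'):=(c\mapsto\gamma(c)\gamma'(cv),\,vv')$. Since $A_iK_i=A_i$, the set
\[
H_i:=\{(\gamma,v)\in H:\ v\in K_i,\ \gamma=1\text{ on }A_i\}
\]
is a subgroup. It is generated by $K_i$ and by the copies of $\Gamma$ at the cells outside $A_i$. Every $K$-orbit contains such a cell, because $(N+1)|\Lambda|<|K|$. Hence $H_0,\dots,H_3$ generate $H$.

In an alternating group of degree at least $5$, the commutators of pairs of involutions generate a non-trivial normal subgroup, and thus the whole group. It follows that $H_i$ is generated by the commutators of pairs of its own involutions.

\medskip

\noindent\textit{The graph.}
Let $M:=4m$ and $G:=H^{\bbZ/M\bbZ}\rtimes\bbZ/M\bbZ$, with product
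\[
(\omega,z)(\omega',z'):=(j\mapsto\omega(j)\omega'(j+z),\,z+z').
\]
We call $\omega(j)$ the \textsl{lamp} $j$. Let $a\in G$ be the element with trivial lamps and $z=1$. List as $(i_1,g_1),\dots,(i_\nu,g_\nu)$ all the pairs made of an index $i\in\{0,1,2,3\}$ and an involution of $H_i$. Let $b$ be the lamp configuration defined by
\[
b(i_pm+2^p):=g_p\quad(1\le p\le\nu),\qquad b(j):=1\text{ elsewhere},
\]
viewed as an element of $G$ with $z=0$. It is an involution. Our graph is the Cayley graph of $G$ with respect to $\{a,a^{-1},b\}$.

To see that it is connected we use the commutator trick of B.~H.~Neumann and H.~Neumann \cite{NN}. The configuration $b_p:=a^{2^p}ba^{-2^p}$ takes the value $g_q$ at $i_qm+2^q-2^p$. Let $p\ne p'$ with $i_p=i_{p'}=i$. The equation $2^q-2^p=2^{q'}-2^{p'}$ forces $q=p$ and $q'=p'$. So if $m>2^{\nu+2}$, the supports of $b_p$ and $b_{p'}$ meet only at $im$. Thus $[b_p,b_{p'}]$ equals $[g_p,g_{p'}]$ at $im$ and $1$ elsewhere.

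Let $J\cong H_0\times H_1\times H_2\times H_3$ be the group of configurations which take a value in $H_i$ at $im$, for $0\le i\le3$, and are trivial elsewhere. We have shown the following.
\begin{equation}\label{words}
\begin{gathered}
\text{Each element of $J$ is given by a word in $a,a^{-1},b$ which does not}\\
\text{depend on $m$, and in which $a$ and $a^{-1}$ occur equally often.}
\end{gathered}
\end{equation}
In particular $a$ and $b$ generate $G$.

\medskip

\noindent\textit{The result.}
From now on a \textsl{path} is a real continuous function on an interval $[0,t]$, and $\osc f:=\max f-\min f$. Nearest-neighbor paths are identified with their linear interpolations. A family $\cB=(\cB_t)_{t>0}$ of Borel sets $\cB_t\subset C([0,t],\bbR)$ is \textsl{hereditary} if $g\circ\varphi+c\in\cB_t$ whenever $g\in\cB_{t'}$, $c\in\bbR$ and $\varphi:[0,t]\to[0,t']$ preserves distances. In other words, the family is stable under restriction, time reversal and addition of constants. Let $B$ be a standard Brownian motion and $B^t$ its restriction to $[0,t]$.

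\begin{theorem}\label{th:univ}
Let $\cB$ be hereditary and $p(t):=\bbP(B^t\in\cB_t)$. Let $\cT$ be a non-empty finite set of positive rationals, and $\gep\in(0,1)$. The parameters can be chosen so that the following holds for the simple random walk on the cubic Cayley graph above. There are $\theta>0$ and $E\subset G$ with $\pi(E)\le\gep$ such that, for all $t\in\cT$,
\begin{equation}\label{univ}
P_{t\theta}(1,E)\ge p(t)-\gep\qquad\text{and}\qquad d^s((t+\gep)\theta)\le p(t)+\gep.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:peres}
There is a sequence of cubic Cayley graphs on which the simple random walk satisfies \eqref{prodcond} and does not have pre-cutoff.
\end{corollary}

Here is the idea. As for the usual lamplighter \cite{PR}, mixing is governed by the trajectory on the cycle. Each lamp sees this trajectory at scale $m$, as a nearest-neighbor path $w$, and is multiplied by uniform elements of $H_{w_0},H_{w_1},\dots$ in turn. If $w\in\cS$, then with a small probability one cell of the lamp is never touched. As there are very many lamps, this can be detected. If $w$ cannot be folded onto a path of $\cS$, all cells are touched and the lamp is exactly uniform. Finally, a Brownian path admits no non-trivial folding onto another one, so a suitable $\cS$ tests membership in $\cB$.

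\subsection{Folding a path onto another}

For two paths $f$ and $g$ set
\[
\fold(f,g):=\inf_{\varphi,c}\|f-g\circ\varphi-c\|_\infty,
\]
where $c\in\bbR$ and $\varphi$ is any continuous map from the domain of $f$ to that of $g$. This quantity is not symmetric, but it satisfies
\[
\fold(f,g')\le\fold(f,g)+\fold(g,g'),\qquad\osc f\le\osc g+2\fold(f,g).
\]
For a set $\cK$ of paths, $\fold(f,\cK)$ is the infimum over $g\in\cK$, with $\inf\emptyset=\infty$.

\begin{lemma}\label{lem:lamp}
Let $w=(w_0,\dots,w_R)$ be a nearest-neighbor path, let $\xi_r\in H_{w_r}$ be independent random elements, and let $(\gamma,v):=\xi_0\cdots\xi_R$.
\begin{itemize}
\item[(i)] If $w\in\cS$ and $\xi_r$ is uniform on $H_{w_r}$ for all $r<R$, then $\bbP(\gamma(w,1)=1)\ge|\Lambda|^{-N}$.
\item[(ii)] If $\fold(w,\cS)>2$, $\osc w\ge7$, and $\xi_r$ is uniform on $H_{w_r}$ for all $r$ with at most one exception, then $(\gamma,v)$ is uniform on $H$.
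\end{itemize}
\end{lemma}

\begin{proof}
Write $\xi_r=(\gamma_r,v_r)$. Then $v=v_0\cdots v_R$ and
\begin{equation}\label{cellprod}
\gamma(s,x)=\gamma_0(s,x_0)\cdots\gamma_R(s,x_R),\qquad\text{where }x_r:=xv_0\cdots v_{r-1}.
\end{equation}

(i) With probability $|\Lambda|^{-R}\ge|\Lambda|^{-N}$ we have $v_r=e_{w_r}$ for all $r<R$. For the cell $(w,1)$ we then have $x_r\in\kappa^w_rK_{w_r}$ for all $r\le R$. So $(w,x_r)\in A_{w_r}$, and all the factors in \eqref{cellprod} are trivial.

(ii) Call $r$ \textsl{regular} if $\xi_r$ is uniform. As $\osc w\ge7$, each residue modulo $4$ occurs at least twice in $w$, and thus at a regular index. Hence $v$ is uniform on $K$.

Condition on all the $v_r$, and on the exceptional $\xi_r$ if there is one. The factors $\gamma_r(s,x_r)$, for $(s,x)\in C$ and $r$ regular, are then independent. Each of them is uniform on $\Gamma$ unless $(s,x_r)\in A_{w_r}$. It is thus enough to show that every cell has a uniform factor.

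Suppose that $(s,x)$ has none. For each regular $r$ there is then an index $\varphi(r)$ with
\[
s_{\varphi(r)}\equiv w_r\qquad\text{and}\qquad x_r\in\kappa^s_{\varphi(r)}K_{w_r}.
\]
Let $r<r'$ be consecutive regular indices. As $r'\le r+2$, some residue $i$ does not occur among $w_r,\dots,w_{r'}$. The elements $\kappa^s_{\varphi(r)}$, $x_r$, $x_{r'}$ and $\kappa^s_{\varphi(r')}$ then have the same component in $K_i$. The component of $\kappa^s_l$ in $K_i$ is $e_i$ raised to the number of occurrences of the residue $i$ among $s_0,\dots,s_l$, and this number is smaller than $Q$. So $s$ avoids the residue $i$ between $\varphi(r)$ and $\varphi(r')$, both included.

This piece of $s$, and the piece $w_r,\dots,w_{r'}$, are therefore each confined to a translate of $[i+1,i+3]$ by a multiple of $4$. Let $c\in4\bbZ$ carry the first translate onto the second. The congruences above give $c=w_r-s_{\varphi(r)}=w_{r'}-s_{\varphi(r')}$, so $c$ does not depend on the pair $(r,r')$. Interpolating $\varphi$ linearly, we get $|w-s\circ\varphi-c|\le2$ on $[r,r']$. If the exceptional index is $0$ or $R$, we extend $\varphi$ by a constant to the remaining unit interval, where the error is at most $1$. Hence $\fold(w,s)\le2$, a contradiction.
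\end{proof}

We turn to Brownian paths. Let $\cN_\delta(f,I)$ be the largest number of subintervals of $I$, with disjoint interiors, on each of which $f$ has oscillation at least $\delta$. Let $1/c_*$ be the mean of $\inf\{t:\osc B^t=1\}$. We call a path $f$ \textsl{typical} if
\begin{itemize}
\item[(T1)] $f$ takes distinct values at distinct interior points of local maximum;
\item[(T2)] $4^{-k}\cN_{2^{-k}}(f,I)\to c_*|I|$ as $k\to\infty$, for every compact subinterval $I$ of its domain.
\end{itemize}
Almost surely $B^t$ is typical. Indeed, (T1) holds because the maxima of $B$ over two disjoint compact intervals with rational endpoints are almost surely different. For (T2), a greedy choice of the subintervals is optimal. By scaling, $\cN_\delta(B,I)$ is thus the number of renewals up to time $|I|/\delta^2$ in a renewal process whose steps have mean $1/c_*$ and finite variance. Chebyshev's inequality and the Borel--Cantelli lemma give (T2) for rational intervals, and monotonicity in $I$ gives it for all intervals.

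\begin{lemma}\label{lem:rigid}
Let $\cK$ be a finite union of sets of typical paths, each compact in some $C([0,t'],\bbR)$. If $f$ is typical and $\fold(f,\cK)=0$, then $f=g\circ\varphi+c$ for some $g\in\cK$, some $c\in\bbR$ and some distance-preserving $\varphi$.
\end{lemma}

\begin{proof}
By compactness there are $g\in\cK$, $c\in\bbR$ and continuous maps $\varphi_k$ such that $\gep_k:=\|f-g\circ\varphi_k-c\|_\infty\to0$. On an interval where a path is monotone we have $\cN_\delta=O(1/\delta)$. So by (T2), neither $f$ nor $g$ is monotone on any interval. In particular the points of local maximum of $g$ are dense. Moreover, for small $\delta>0$, the smallest oscillation $\beta(\delta)$ of $g$ on an interval of length $\delta$ is positive.

If $|\varphi_k(u)-\varphi_k(u')|\ge\delta$, then the oscillation of $f$ between $u$ and $u'$ is at least $\beta(\delta)-2\gep_k$. As $f$ is uniformly continuous, the sequence $(\varphi_k)$ is equicontinuous. A subsequential limit $\varphi$ is continuous and satisfies $f=g\circ\varphi+c$.

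We claim that $\varphi$ is injective. Suppose that $\varphi(u)=\varphi(u'')$ with $u<u''$. As $f$ is not constant on $[u,u'']$, there is $u'\in(u,u'')$ with $\varphi(u')\ne\varphi(u)$. Pick a point $y$ of local maximum of $g$ strictly between $\varphi(u)$ and $\varphi(u')$. It has a preimage in $(u,u')$ and another in $(u',u'')$. Both are points of local maximum of $f$, with value $g(y)+c$. This contradicts (T1).

Thus $\varphi$ is strictly monotone, and $\cN_\delta(f,I)=\cN_\delta(g,\varphi(I))$ for all $I$ and $\delta$. By (T2), $|\varphi(I)|=|I|$.
\end{proof}

\subsection{Proof of Theorem \ref{th:univ}}

Let $\gep':=\gep/5$, $t_-:=\min\cT$ and $t_+:=\max\cT$.

\medskip

\noindent\textit{Choice of the parameters.}
For $t\in\cT$, inner regularity of the Wiener measure provides a compact set $\cK_t\subset\cB_t$ of typical paths with
\begin{equation}\label{inner}
\bbP(B^t\in\cK_t)\ge p(t)-\gep'.
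\end{equation}
Let $\cK:=\bigcup_{t\in\cT}\cK_t$. By Lemma \ref{lem:rigid} and heredity, $\fold(B^t,\cK)=0$ almost surely implies $B^t\in\cB_t$. Hence there is $\eta>0$ such that
\begin{equation}\label{outer}
\bbP(\fold(B^t,\cK)\le2\eta)\le p(t)+\gep'\qquad\text{for all }t\in\cT.
\end{equation}
Choose an integer $L\ge6/\eta$ such that $tL^2/2$ is an integer for all $t\in\cT$, and
\begin{equation}\label{choiceL}
2\sum_{k\ge1}e^{-\gep L^2k^2/2}\le\gep',\qquad\bbP(\osc B^{t_-}<20/L)\le\gep'.
\end{equation}
Then choose $N$ such that $\bbP(\cN_{1/(4L)}(B,[0,t_+])>N)\le\gep'$. Let $\cS$ be the set of nearest-neighbor paths $s$ with at most $N$ steps such that
\[
s_0\in\{0,\dots,4\}\qquad\text{and}\qquad\fold(s/L,\cK)\le\eta.
\]
This determines $\Lambda$ and $C$. Set $\alpha:=|\Lambda|^{-N}$ and take $\Gamma$ with $|\Gamma|\ge4|C|/(\alpha\gep)$. All of these are now fixed, and $m$ tends to infinity. We set $\theta:=(Lm)^2/2$.

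Let $E$ be the set of elements of $G$ in which at least $\alpha M/4$ lamps $(\gamma,v)$ have a cell $c$ with $\gamma(c)=1$. By Markov's inequality, $\pi(E)\le4|C|/(\alpha|\Gamma|)\le\gep$.

\medskip

\noindent\textit{Refreshing steps.}
Let $X$ be the walk started at the identity. Let $Z_u\in\bbZ$ be the number of jumps by $a$ minus the number of jumps by $a^{-1}$ up to time $u$. A jump by $b$ at time $u$ multiplies the lamp $j\in\{0,\dots,M-1\}$ on the right by $b(j+Z_u)$.

We call \textsl{step} $k$ the time interval $(k,k+1]$, and set $\zeta_k:=X_k^{-1}X_{k+1}$. By \eqref{words} there is $c_0>0$, independent of $m$, such that
\[
\bbP(\zeta_k=g,\ Z_{k+1}=Z_k)\ge c_0/|J|\qquad\text{for all }g\in J.
\]
Using extra randomness, independently for each step, we can therefore declare some steps to be \textsl{refreshing} in such a way that each step is refreshing with probability $c_0$ and that, given this, $Z_{k+1}=Z_k$ and $\zeta_k$ is uniform on $J$.

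Let $\widetilde B$ be the linear interpolation of the values $Z_k/(Lm)$ at the times $k/\theta$, for integer $k$. As $Z_1$ has variance $2$, Donsker's theorem and Skorokhod's representation allow us to couple $(Z_k)$ with $B$ so that $\sup_{[0,t_+]}|\widetilde B-B|\to0$ in probability. We take $B$ conditionally independent of everything else given the sequence $(Z_k)$.

Let $\cF$ be the $\sigma$-field generated by $B$, by the set of refreshing steps, and by the jumps made during the other steps. The sequence $(Z_k)$ is $\cF$-measurable. Given $\cF$, the increments of the refreshing steps are independent and uniform on $J$. So a refreshing step $k$ multiplies the lamp $j$ by a uniform element of $H_i$ if $j+Z_k=im$ for some $i\in\bbZ$, and leaves it unchanged otherwise. These elements are conditionally independent over all pairs $(j,k)$.

\medskip

\noindent\textit{Visits.}
Fix a lamp $j$. We say that it is at \textsl{station} $i\in\bbZ$ at the integer time $k$ if $|j+Z_k-im|\le m^{1/4}$. Let $\sigma_0$ be the first integer time at which it is at a station, and let $w_0$ be this station. Let $\sigma_{r+1}$ be the first integer time after $\sigma_r$ at which it is at a station $w_{r+1}\ne w_r$. The \textsl{visit} $r$ consists of the steps $k$ with $\sigma_r\le k<\sigma_{r+1}$. It is \textsl{good} if it contains a refreshing step $k$ with $j+Z_k=w_rm$, and \textsl{bad} otherwise.

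\begin{lemma}\label{lem:bad}
For large $m$, given the steps before time $\sigma_r$, the visit $r$ is bad with probability at most $3m^{-3/4}$.
\end{lemma}

\begin{proof}
We work conditionally on these steps. Set $V_u:=j+Z_{\sigma_r+u}-w_rm$. Let $\tau$ be the first integer $k\ge1$ such that either $|V_k|\ge m/2$, or $V_{k-1}=0$ and the step $\sigma_r+k-1$ is refreshing. If the visit is bad, then $|V_\tau|\ge m/2$.

The walk $V$ jumps to each neighbor at rate one. Its generator maps $y\mapsto|y|$ to $2\ind_{\{0\}}$, so
\[
\bbE_y|V_1|-|y|=2\int_0^1\bbP_y(V_u=0)\,\mathrm du\le2e^2\,\bbP_y(V_1=0).
\]
Each time $V_k=0$, the next step is refreshing with probability $c_0$. Summing the last bound up to $\tau$ and using Fatou's lemma, we get
\[
\bbE|V_\tau|\le m^{1/4}+2e^2\,\bbE\,\#\{1\le k\le\tau:V_k=0\}\le m^{1/4}+2e^2(1+1/c_0).
\]
Markov's inequality completes the proof.
\end{proof}

Let $\cG\in\cF$ be the event on which all of the following hold:
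\begin{itemize}
\item[(a)] $\osc B^{t_-}\ge20/L$ and $\cN_{1/(4L)}(B,[0,t_+])\le N$;
\item[(b)] $|\widetilde B-B|\le1/(4L)$ on $[0,t_+]$;
\item[(c)] each non-refreshing step before time $t_+\theta$ contains at most $m^{1/4}/2$ jumps;
\item[(d)] no lamp has two bad visits among its first $N$, and at least $M/2$ lamps have none.
\end{itemize}
Condition (a) fails with probability at most $2\gep'$. Conditions (b) and (c) fail with probability $o(1)$, the latter because there are $O(m^2)$ steps, each with a Poisson number of jumps of mean $3$. By Lemma \ref{lem:bad}, the expected number of lamps with two bad visits among their first $N$ is at most $9MN^2m^{-3/2}=o(1)$, and the expected number with at least one is $o(M)$. So $\bbP(\cG^c)\le3\gep'$ for large $m$.

\medskip

Fix $t\in\cT$ and work on $\cG$. For a lamp $j$, let $R$ be the last index with $\sigma_R\le t\theta$, and $w:=(w_0,\dots,w_R)$. By (c) the lamp cannot skip a station. Thus $w$ is a nearest-neighbor path with $w_0\in\{0,\dots,4\}$, and $R\ge1$ by (a) and (b). Between the times $\sigma_r/\theta$ and $\sigma_{r+1}/\theta$, for $r<R$, the path $B$ moves by at least $1/(4L)$. Hence $R\le N$.

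Up to time $t\theta$ we have $|j+Z_k-w_rm|\le m$ for $\sigma_r\le k\le\sigma_{r+1}$, and also for $k\le\sigma_0$ with $r=0$. Matching the time $\sigma_r/\theta$ with the index $r$, interpolating linearly, and using (b), we obtain
\begin{equation}\label{close}
\fold(B^t,w/L)\le3/L\qquad\text{and}\qquad\fold(w/L,B^t)\le3/L.
\end{equation}

Take $m$ so large that $2^\nu\le m^{1/4}/2$. By (c) and the definition of $b$, a non-refreshing step $k$ multiplies the lamp by an $\cF$-measurable element of $H_i$ if the lamp is at station $i$ at time $k$, and leaves it unchanged if it is at no station. So at time $t\theta$ the lamp equals $\xi_0\cdots\xi_R$, where $\xi_r\in H_{w_r}$ is the contribution of the visit $r$, stopped at time $t\theta$. Given $\cF$, these variables are independent over all lamps and all $r$. Moreover $\xi_r$ is uniform on $H_{w_r}$ if $r<R$ and the visit $r$ is good.

\medskip

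\noindent\textit{The lower bound.}
Suppose that $\cG$ holds and $B^t\in\cK_t$. By \eqref{close} and $3/L\le\eta$, the path $w$ of every lamp belongs to $\cS$. By (d) and Lemma \ref{lem:lamp}(i), there are at least $M/2$ lamps each of which has a trivial cell with conditional probability at least $\alpha$. They are conditionally independent, so Chebyshev's inequality gives $\bbP(X_{t\theta}\in E\mid\cF)\ge1-\gep'$ for large $m$. With \eqref{inner}, we get $P_{t\theta}(1,E)\ge p(t)-5\gep'$. This is the first half of \eqref{univ}.

\medskip

\noindent\textit{The upper bound.}
Suppose now that $\cG$ holds and $\fold(B^t,\cK)>2\eta$. By \eqref{outer}, this has probability at least $1-p(t)-4\gep'$. For a given lamp let $w':=(w_0,\dots,w_{R-1})$. By \eqref{close}, $\fold(B^t,w'/L)\le4/L$. Hence $\osc w'\ge20-8\ge7$, and for every $s\in\cS$,
\[
2\eta<\fold(B^t,\cK)\le\frac4L+\frac{\fold(w',s)}L+\eta.
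\]
As $\eta L\ge6$, this gives $\fold(w',\cS)>2$. By (d) and Lemma \ref{lem:lamp}(ii), $\xi_0\cdots\xi_{R-1}$ is conditionally uniform on $H$, and so is $\xi_0\cdots\xi_R$. Thus, given $\cF$, the position $X_{t\theta}$ is uniform on a coset of the normal subgroup $H^{\bbZ/M\bbZ}$.

We run the walk for an extra time $\gep\theta$. Its law remains uniform within each coset, and the coset moves by an independent copy of $Z_{\gep\theta}$ modulo $M$. For $|k|\le M/2$ we have $2-2\cos(2\pi k/M)\ge16k^2/M^2$. Fourier inversion and \eqref{choiceL} therefore give, for every $z$,
\[
M\,\bbP(Z_{\gep\theta}=z\bmod M)\ge1-2\sum_{k\ge1}e^{-\gep L^2k^2/2}\ge1-\gep'.
\]
It follows that $|G|\,P_{(t+\gep)\theta}(1,g)\ge1-p(t)-5\gep'$ for all $g\in G$. By transitivity this is the second half of \eqref{univ}. \qed

\subsection{Proof of Corollary \ref{cor:peres}}

Fix an enumeration of the positive rationals, and let $\cT_n$ be the set of its first $n$ terms. Let $\cB_t:=\{f:\osc f\le1\}$ for $t<n$, and $\cB_t:=\emptyset$ for $t\ge n$. This family is hereditary. Theorem \ref{th:univ}, with $\cT=\cT_n\cup\{n\}$ and $\gep=e^{-n^2}$, provides a walk $X^n$ and a time $\theta_n$. With $p_*(t):=\bbP(\osc B^t\le1)$, we have for every rational $t>0$
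\[
\liminf_{n\to\infty}d_n(t\theta_n)\ge p_*(t),\qquad\limsup_{n\to\infty}d_n(2t\theta_n)\le p_*(t).
\]
Note that $0<p_*(t)<1$. So for any rational $t$ and any $\gep<\min(p_*(t),1-p_*(1))$, we have $\tm(\gep)\ge t\theta_n$ and $\tm(1-\gep)\le2\theta_n$ for large $n$. As $t$ is arbitrary, there is no pre-cutoff.

Since $p_*(t)\to1$ as $t\to0$, we have $\liminf\tm(1/4)/\theta_n>0$. Finally $d_n((n+1)\theta_n)\le e^{-n^2}$, so \eqref{gapbound} gives
\[
\gap_n\,\theta_n\ge\frac{n^2-\log2}{n+1}.
\]
Hence \eqref{prodcond} holds. \qed

\subsection{End of the proof of Theorem \ref{th:prof}}

Let $F$ be a profile which satisfies $F(2)=0$ and \eqref{constraint}, and set $\chi(t):=\psi(t)/(2-t)$ on $(1,2)$. We choose $\cB$ so that the walk needs one unit of time to mix, and may have to start afresh after an unusually large increment.

Fix $n\ge2$, let $\delta:=1/n$, and set
\[
q_\lambda(x):=\bbP\Big(\max_{0\le u\le x}|B_{u+\delta}-B_u|\ge\lambda\Big).
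\]
The maximum has no atom. Indeed, write $B$ on $[0,x+\delta]$ as a bridge plus an independent Gaussian multiple of $u$. Given the bridge, at most two slopes produce any given value of the maximum. We can thus choose a non-decreasing function $\lambda:(1,2)\to(0,\infty]$ such that
\[
q_{\lambda(t)}(1)=\min(\chi(t)/n,1/2).
\]
Let $\cB_t$ contain all paths if $t\le1+\delta$, and none if $t\ge2$. For $1+\delta<t<2$ let
\[
\cB_t:=\{f:\ |f(u+\delta)-f(u)|\ge\lambda(t)\text{ for some }u\in[t-1-\delta,1]\}.
\]
The condition on $u$ says that both $[0,u]$ and $[u+\delta,t]$ have length at most $1$. It is therefore invariant under time reversal. The restriction of $f\in\cB_t$ to a subinterval which contains $[u,u+\delta]$ is still in the family, since $\lambda$ is non-decreasing. Any other subinterval has length at most $1+\delta$. Hence $\cB$ is hereditary.

Let $p_n(t):=\bbP(B^t\in\cB_t)$. We claim that
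\begin{equation}\label{np}
np_n(t)\to(2-t)\chi(t)=\psi(t)\qquad\text{for all }t\in(1,2).
\end{equation}
This is clear if $\chi(t)=0$. Otherwise write $q:=q_{\lambda(t)}$. For large $n$ we have $p_n(t)=q(2+\delta-t)$ and $q(1)=\chi(t)/n$. Fix an integer $k\ge1$. The interval $[0,x]$ is covered by $\lceil kx\rceil$ intervals of length $1/k$. It also contains $\lfloor x/(k^{-1}+\delta)\rfloor$ such intervals at mutual distance at least $\delta$, and these give independent events. As $q(1/k)\to0$, we get for large $n$ and all $x\in(0,1]$
\[
kx-2\le q(x)/q(1/k)\le kx+1.
\]
We use this for $x=2+\delta-t$ and for $x=1$, let $n\to\infty$, and then let $k\to\infty$. This shows that $p_n(t)/q(1)\to2-t$, which is \eqref{np}.

Let $X^n$, $\theta_n$ and $E$ be given by Theorem \ref{th:univ} with $\cT=\cT_n$ and $\gep=n^{-2}$. Considering the event that no coordinate is in $E$, and using the identity $D^s_n=1-(1-d_n^s)^n$, we get for $t\in\cT_n$
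\begin{align*}
D_n(t\theta_n)&\ge(1-n^{-2})^n-(1-p_n(t)+n^{-2})^n,\\
D^s_n((t+n^{-2})\theta_n)&\le1-(1-p_n(t)-n^{-2})_+^n.
\end{align*}
For every rational $t\ne1$, both right-hand sides tend to $F(t)$, by \eqref{np} and the definition of $\cB$. Since $D_n\le D_n^s$ and both are non-increasing, $D_n(t\theta_n)$ and $D_n^s(t\theta_n)$ converge to $F(t)$ at every continuity point of $F$. \qed

\end{document}
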